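\documentclass[12pt,letterpaper]{article}
\usepackage{times,fullpage,amsthm,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\title{The Exact Threshold of LP Decoding of Regular LDPC Codes in Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the threshold of linear programming decoding of $(d_L,d_R)$-regular LDPC codes for all $d_L,d_R\geqslant3$. The threshold is given by a variational problem on the infinite tree. Below it, the word error probability is at most $n\exp(-c(d_L-1)^{g/4})$ for every regular factor graph with $n$ variable nodes and girth $g$. Above it, decoding fails with high probability on every regular graph of large girth. Random regular codes have the same threshold. The characterization applies to memoryless binary-input output-symmetric channels with an integrable log-likelihood ratio.

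For the AWGN channel we prove that the threshold strictly exceeds every bound obtainable from local-optimality, as conjectured by Halabi and Even. For $(3,6)$-regular codes we raise their explicit lower bound from $\sigma=0.735$ to $\sigma=0.75$. The proof is based on an entropy inequality for the channel output as seen from a pseudo-codeword.
\end{abstract}

\section{Introduction}\label{sec:intro}

The performance of low-density parity-check (LDPC) codes~\cite{Gal63} under message-passing decoding is described by density evolution~\cite{RU01}. This is a computation on an infinite tree, and it yields a noise threshold that depends only on the degrees of the code and on the channel.

Linear programming (LP) decoding, due to Feldman \emph{et al.}~\cite{FWK05}, minimizes the channel cost over a relaxation of the convex hull of the code. The points of the relaxation are called pseudo-codewords. The decoder runs in polynomial time, and an integral output is guaranteed to be a maximum-likelihood codeword. Whether it succeeds depends on the whole graph, and its analysis has so far produced upper and lower bounds on the threshold that do not meet. In this paper we give matching conditions for success and failure.

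\subsection{Previous Results}

Feldman \emph{et al.}~\cite{FMSSW07} and Daskalakis \emph{et al.}~\cite{DDKW08} used expansion to construct dual solutions that certify the correction of a constant fraction of errors. Koetter and Vontobel~\cite{KV06} used girth instead. For $(3,6)$-regular codes of logarithmic girth they proved success up to $\sigma=0.5574$ on the binary-input AWGN channel, BI-AWGNC($\sigma$).

Arora \emph{et al.}~\cite{ADS09} introduced a weighted certificate called local-optimality, and reached crossover probability $0.05$ for these codes on the binary symmetric channel (BSC). Halabi and Even~\cite{HE11} extended the method to memoryless binary-input output-symmetric (MBIOS) channels. They proved an error bound that is doubly exponential in the girth for $\sigma\leqslant0.735$, which to our knowledge is the best published value. Their bounds increase with the depth of the computation toward a ceiling, and they conjectured that the ceiling lies below the LP threshold. Local-optimality was later extended to irregular graphs and to depths beyond the girth~\cite{Von10,HE14}. Jian and Pfister~\cite{JP11} related it to weighted min-sum decoding, and listed the LP threshold as an open question.

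In the other direction, Vontobel and Koetter~\cite{VK06} obtained upper bounds from pseudo-codewords whose value at a node is a function of the channel output within distance $0$ or $2$. On the BSC the first of these bounds is $1/d_R$.

\subsection{Our Contribution}

Put i.i.d.\ labels on the variable nodes of the infinite $(d_L,d_R)$-regular tree, and fix a variable node $o$. A \emph{tree pseudo-codeword} is a pseudo-codeword $x$ of the tree that is a function of the labels and commutes with the automorphisms of the tree (Definition~\ref{def:margin}). For standard Gaussian labels $\xi$, let
\begin{equation}\label{eq:kappa}
\kappa\triangleq\sup\big\{\E[\xi_ox_o] : x\text{ is a bounded tree pseudo-codeword},\ \E x_o=1\big\}.
\end{equation}
Let $\sigma_\LO$ denote the largest noise level that local-optimality can certify, over all depths and all weight vectors (Section~\ref{sec:awgn}).

\begin{theorem}\label{thm:main1}
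Let $d_L,d_R\geqslant3$ and $\sigma_\LP\triangleq1/\kappa$. Let $G$ be a $(d_L,d_R)$-regular bipartite graph with $n$ variable nodes and girth $g$, and consider the BI-AWGNC($\sigma$). The constants $c>0$ and $g_0$ below depend only on $d_L$, $d_R$ and $\sigma$.
\begin{enumerate}
\item[1)] \emph{[finite length bound]} If $\sigma<\sigma_\LP$, then the transmitted codeword is the unique optimal LP solution with probability at least
\[1-n\cdot\exp\big(-c\,(d_L-1)^{g/4}\big).\]
\item[2)] \emph{[converse]} If $\sigma>\sigma_\LP$ and $g\geqslant g_0$, then LP decoding succeeds with probability at most $e^{-cn}$.
\item[3)] \emph{[random codes]} If $G$ is a uniformly random simple $(d_L,d_R)$-regular bipartite graph, then as $n\to\infty$ the success probability tends to $1$ for $\sigma<\sigma_\LP$ and to $0$ for $\sigma>\sigma_\LP$.
\item[4)] \emph{[local-optimality is not tight]} $\sigma_\LP>\sigma_\LO$.
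\item[5)] \emph{[explicit bound]} For $(d_L,d_R)=(3,6)$, $\sigma_\LP>0.75$ ($\frac{E_b}{N_0}=2.50$dB).
\end{enumerate}
\end{theorem}

Thus all regular families with $g/\log\log n\to\infty$ have the same threshold, and the doubly-exponential bound of~\cite{HE11} holds in the whole range below it. Part~4 proves the conjecture of~\cite{HE11}. Part~5 uses the numerical values of a few explicit one-dimensional integrals, and the other parts use no numerics.

For a general channel, let the labels be the log-likelihood ratios $\lambda$, and define the \emph{margin}
\begin{equation}\label{eq:margin}
\mu\triangleq\inf\big\{\E[\lambda_ox_o] : x\text{ is a bounded tree pseudo-codeword},\ \E x_o=1\big\}.
\end{equation}

\begin{theorem}\label{thm:main2}
Let $d_L,d_R\geqslant3$, and consider an MBIOS channel with $\E|\lambda_o|<\infty$.
\begin{enumerate}
\item[1)] If $\mu>0$, then there is a $c>0$ such that LP decoding fails with probability at most $n\exp(-c(d_L-1)^{g/4})$ on every $(d_L,d_R)$-regular graph of girth $g$.
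\item[2)] If $\mu<0$, then there is a $g_0$ such that the success probability tends to $0$ as $n\to\infty$, uniformly over $(d_L,d_R)$-regular graphs of girth at least $g_0$.
\item[3)] On a uniformly random simple $(d_L,d_R)$-regular graph, the success probability tends to $1$ if $\mu>0$ and to $0$ if $\mu<0$.
\end{enumerate}
\end{theorem}

We also prove that the bounds of~\cite{VK06}, taken over larger and larger neighborhoods, converge to the true threshold, and we give a matching family of lower bounds (Corollary~\ref{cor:minmax}). On the BSC, the threshold of codes of fixed rate and growing degrees is $(1+o(1))/d_R$ (Corollary~\ref{cor:bsc}).

The proof uses several earlier ideas. Viewing a pseudo-codeword as a random walk is due to Arora \emph{et al.}~\cite{ADS09} and Vontobel~\cite{Von10}. Our flow rules are local versions of the hyperflows of~\cite{DDKW08}. Splitting entropy among labels revealed in random order follows Cs\'oka, Harangi and Vir\'ag~\cite{CHV20}, who used it for the Shannon entropy of factor-of-i.i.d.\ processes. The main new step is Lemma~\ref{lem:growth}. It combines this splitting with the reversibility of the walk to show that relative entropy above an absolute level must grow geometrically with the radius.

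Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:connections} proves the entropy inequality and two characterizations of the margin. Section~\ref{sec:bounds} derives Theorems~\ref{thm:main1} and~\ref{thm:main2}, and Section~\ref{sec:discussion} lists what remains open. The estimate for $(3,6)$-regular codes is in Appendix~\ref{app:num}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d_L,d_R\geqslant3$, logarithms are natural, $\N(v)$ is the set of neighbors of $v$, and
\[d'_L\triangleq d_L-1,\qquad d'_R\triangleq d_R-1,\qquad C\triangleq\frac{d_L}{d_L-2}\log d'_R.\]

\paragraph{LP decoding and the fundamental cone.}
The \emph{fundamental cone} $\K(G)$ consists of the vectors $x\geqslant0$ that satisfy
\begin{equation}\label{eq:cone}
x_i\leqslant\sum_{k\in\N(j)\setminus i}x_k\qquad\text{for every check node $j$ and every $i\in\N(j)$.}
\end{equation}
We use three standard facts~\cite{FWK05,VK05}. First, the failure probability does not depend on the transmitted codeword, so we assume that $0^n$ is transmitted. Second, $0^n$ fails to be the unique LP optimum if and only if $\langle\lambda,x\rangle\leqslant0$ for some nonzero $x\in\K(G)$. Third, the cone of a single check is generated by the even-weight words, and hence by the words of weight two. So for every $x\in\K(G)$ and every check $j$ there are \emph{pair weights}
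\begin{equation}\label{eq:pairs}
P^j_{ik}=P^j_{ki}\geqslant0\quad(i\neq k\in\N(j)),\qquad\sum_{k\in\N(j)\setminus i}P^j_{ik}=x_i.
\end{equation}

The costs $\lambda_i$ are i.i.d.\ and may be rescaled by a positive constant. We use only that $\E|\lambda_i|<\infty$ and $\E e^{-\lambda_i}<\infty$. The second condition holds for every log-likelihood ratio.

\paragraph{Factors and local rules.}
Let $\T$ be the infinite $(d_L,d_R)$-regular tree, and let $B_r(v)$ be the set of variable nodes within distance $2r$ of $v$. Automorphisms are assumed to map variable nodes to variable nodes. The variable nodes carry i.i.d.\ labels, which are the costs $\lambda_v$ unless stated otherwise.

A \emph{factor} is a family $(x_v)$ of integrable functions of the labels such that $x_{\gamma v}(\gamma\lambda)=x_v(\lambda)$ almost surely, for every automorphism $\gamma$. It is a \emph{local rule of radius $r$} if this identity holds for every labeling and $x_v$ depends only on the labels in $B_r(v)$. Families indexed by edges are treated in the same way. Conditional expectations on balls approximate any factor by local rules in $L^1$.

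A local rule can be evaluated on any $(d_L,d_R)$-regular graph $G$, by pulling the labels back along a covering map $\T\to G$. If the ball of radius $2r$ around a node is a tree, for example if $4r<g$, then the value at that node has the same law as on $\T$.

\begin{definition}[tree pseudo-codeword]\label{def:margin}
A \emph{tree pseudo-codeword} is a factor $x\geqslant0$ that satisfies \eqref{eq:cone} on $\T$ almost surely.
\end{definition}

If $x$ is a tree pseudo-codeword, then so is $\min(x,b)$ for every constant $b>0$.

\begin{definition}[flow rule]
A \emph{flow rule} is a local rule $a(j,v)\geqslant0$ on edges that is at most a constant times $1+\sum_u|\lambda_u|$, where $u$ ranges over the labels it depends on. Its \emph{net payment} and its \emph{residual cost} are
\[\psi^a_v\triangleq\sum_{j\in\N(v)}\Big(\sum_{u\in\N(j)\setminus v}a(j,u)-a(j,v)\Big),\qquad\lambda^a_v\triangleq\lambda_v-\psi^a_v.\]
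\end{definition}

The inner product $\langle\psi^a,x\rangle$ is a nonnegative combination of the slacks in \eqref{eq:cone}. Hence, on every $G$,
\begin{equation}\label{eq:weak}
\langle\lambda^a,x\rangle\leqslant\langle\lambda,x\rangle\qquad\text{for all }x\in\K(G).
\end{equation}
On $\T$, exchanging two neighbors of a check $j\in\N(o)$ gives, for a factor $x$,
\begin{equation}\label{eq:weaktree}
\E[\psi^a_ox_o]=d_L\,\E\Big[a(j,o)\Big(\sum_{u\in\N(j)\setminus o}x_u-x_o\Big)\Big]
\end{equation}
whenever $a$ or $x$ is bounded.

\paragraph{Two standard inequalities.}
See~\cite{BLM13} for both. For probability measures $\nu$ and $Q$, the relative entropy satisfies
\begin{equation}\label{eq:DV}
\E_\nu f\leqslant D(\nu\|Q)+\log\E_Qe^f.
\end{equation}
If $F$ is an $L$-Lipschitz function of independent standard Gaussians, then $\E e^{t(F-\E F)}\leqslant e^{t^2L^2/2}$. Consequently $\mathrm{Var}\,F\leqslant L^2$, and the maximum of $N$ copies of $F$ has mean at most $\E F+L\sqrt{2\log N}$.

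\section{On the Connections between Pseudo-Codewords, Entropy, and Flows}\label{sec:connections}

Let $\nu$ be a law on labelings of $\T$, and let $\Lambda$ be a finite set of variable nodes. We write $D_\Lambda(\nu)$ for the relative entropy of the labels in $\Lambda$ with respect to the i.i.d.\ law. The next definition describes the labels seen from one step of the walk with weights \eqref{eq:pairs}.

\begin{definition}[reversible family]
A \emph{reversible family} consists of a law $\nu_{v,v'}$ on labelings of $\T$ for every two distinct variable nodes with a common check, such that:
\begin{enumerate}
\item[(i)] every automorphism $\gamma$ carries $\nu_{v,v'}$ to $\nu_{\gamma v,\gamma v'}$;
\item[(ii)] $\nu_{v,v'}=\nu_{v',v}$;
\item[(iii)] the law $\nu_v\triangleq\frac1{d'_R}\sum_{v'\in\N(j)\setminus v}\nu_{v,v'}$ is the same for all $j\in\N(v)$.
\end{enumerate}
We write $K_r\triangleq D_{B_r(v)}(\nu_v)$.
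\end{definition}

\begin{lemma}[entropy growth]\label{lem:growth}
For every reversible family and every $r\geqslant0$ with $K_{r+1}<\infty$,
\[K_{r+1}-C\geqslant d'_L\,(K_r-C).\]
\end{lemma}

\begin{proof}
Order a finite set $\Lambda$ uniformly at random, and let $A_u$ be the set of nodes that precede $u$. Define the \emph{share} of a set $S$ by
\[h^\Lambda_S(\nu)\triangleq\sum_{u\in S\cap\Lambda}\E\big[D_{A_u\cup\{u\}}(\nu)-D_{A_u}(\nu)\big].\]
By the chain rule, each difference is the conditional relative entropy of the label at $u$, given the labels in $A_u$, with respect to a fixed law. It is therefore nonnegative, convex in $\nu$, and nondecreasing in $A_u$. It follows that shares are nonnegative, convex in $\nu$, and nondecreasing in $\Lambda$. They are additive in $S$, and $h^\Lambda_\Lambda=D_\Lambda$.

Fix a check $j$ and distinct $v,v'\in\N(j)$. Let $S$ and $S'$ be the sets of variable nodes in the components of $\T-j$ that contain $v$ and $v'$, respectively. We claim that, for $\rho\leqslant r+1$,
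\begin{equation}\label{eq:share}
h^{B_\rho(v)}_S(\nu_{v,v'})\geqslant h^{B_\rho(v)}_S(\nu_v)\geqslant\frac{d'_L}{d_L}K_\rho.
\end{equation}
By (i), the left side is the same for all $v'\in\N(j)\setminus v$, so the first inequality follows from (iii) and convexity. For the second, $\nu_v$ is invariant under the automorphisms that fix $v$. So the $d_L$ branches at $v$ have equal shares, and $S$ contains $v$ and $d'_L$ of these branches.

Let $\Lambda=B_{r+1}(v)$, which contains $B_r(v')$. Apply \eqref{eq:share} at $v$ with $\rho=r+1$, and at $v'$ with $\rho=r$. Using (ii) and monotonicity in $\Lambda$, we get
\[D_\Lambda(\nu_{v,v'})\geqslant h^\Lambda_S(\nu_{v,v'})+h^{B_r(v')}_{S'}(\nu_{v',v})\geqslant\frac{d'_L}{d_L}(K_{r+1}+K_r).\]

For an upper bound, let $f$ be the density of $\nu_v$ on $\Lambda$. Since $\nu_{v,v'}\leqslant d'_R\nu_v$, we have $D_\Lambda(\nu_{v,v'})\leqslant\log d'_R+\E_{\nu_{v,v'}}\log f$. The left side does not depend on $v'$, so averaging over $v'$ gives $D_\Lambda(\nu_{v,v'})\leqslant\log d'_R+K_{r+1}$.

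The two bounds yield $K_{r+1}\geqslant d'_LK_r-d_L\log d'_R$. This is the assertion, because $(d'_L-1)C=d_L\log d'_R$.
\end{proof}

\begin{corollary}\label{cor:entropy}
For any i.i.d.\ labels, every bounded tree pseudo-codeword with $\E x_o=1$ satisfies $\E[x_o\log x_o]\leqslant C$.
\end{corollary}

\begin{proof}
Choose pair weights \eqref{eq:pairs} as a Borel function of $x|_{\N(j)}$, and make the choice equivariant by averaging over the permutations of $\N(j)$. The densities $d'_RP^j_{vv'}$ define a reversible family in which $\nu_v$ has density $x_v$. By martingale convergence, $K_r$ increases to the finite limit $\E[x_o\log x_o]$. By Lemma~\ref{lem:growth}, no $K_r$ can exceed $C$.
\end{proof}

In particular, $\mu$ and $\kappa$ are finite, by \eqref{eq:DV}. The next two lemmas show that flow rules and local pseudo-codewords both approach the margin.

\begin{lemma}[flow rules]\label{lem:flow}
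For every $t>0$ there is a flow rule $a$ with $\E e^{-t\lambda^a_o}\leqslant2e^{-t\mu}$.
\end{lemma}

\begin{proof}
Let $\tilde\lambda=\max(\lambda,-b)$, where $b$ is chosen later. For a bounded flow rule $a$, put $Z(a)=\E e^{-2t(\tilde\lambda_o-\psi^a_o)}$, and let $Z=\inf_aZ(a)$. We first show that
\begin{equation}\label{eq:Z}
Z\leqslant e^{-2t\mu}.
\end{equation}
Assume $Z>0$. Take $a_k$ with $Z(a_k)\to Z$, and put $h_k=e^{-t(\tilde\lambda_o-\psi^{a_k}_o)}$. Then
\[\E(h_k-h_l)^2=Z(a_k)+Z(a_l)-2Z\big(\tfrac12(a_k+a_l)\big)\leqslant Z(a_k)+Z(a_l)-2Z\to0.\]
Hence $h_k^2\to Zx_o$ in $L^1$, for a factor $x\geqslant0$ with $\E x_o=1$.

Let $a$ be a bounded flow rule and $s>0$. Passing to the limit in $Z(a_k+sa)\geqslant Z$ gives $\E[x_oe^{2ts\psi^a_o}]\geqslant1$. Letting $s\downarrow0$, we get $\E[x_o\psi^a_o]\geqslant0$. Since $a$ is arbitrary, \eqref{eq:weaktree} shows that $x$ is a tree pseudo-codeword. Now $\tilde\lambda\geqslant\lambda$ and $\tilde\lambda$ is bounded below. Applying \eqref{eq:margin} to the truncations of $x$ therefore gives $\E[\tilde\lambda_ox_o]\geqslant\mu$.

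For $0<s<1$, passing to the limit in $Z((1-s)a_k)\geqslant Z$ gives
\[\E\big[x_o^{1-s}e^{-2st\tilde\lambda_o}\big]\geqslant Z^s.\]
Subtract $1$, divide by $s$, and let $s\downarrow0$. The integrand is convex in $s$, so monotone convergence applies, and
\[\log Z\leqslant-\E[x_o\log x_o]-2t\,\E[\tilde\lambda_ox_o]\leqslant-2t\mu.\]
Here $\E[x_o\log x_o]\geqslant0$ by Jensen's inequality. This proves \eqref{eq:Z}.

It remains to pay for $f=\tilde\lambda-\lambda\geqslant0$. Choose $l$ with $d_L(d'_L)^{l-1}\geqslant2t$, and let
\[a'(j,v)=\sum_{k=0}^{l-1}\frac1{d_L(d'_L)^k}\sum_uf_u,\]
where $u$ ranges over the nodes at distance $2k$ from $v$ in the component of $v$ in $\T-j$. The net payment telescopes to $\psi^{a'}=f'-f$, where
\[f'_v=\frac1{d_L(d'_L)^{l-1}}\sum_{u:\,d(u,v)=2l}f_u.\]
Since $\E e^{f_o}\leqslant1+e^{-b}\,\E e^{-\lambda_o}$, we can choose $b$ so that $\E e^{2tf'_o}\leqslant2$. By \eqref{eq:Z}, there is then a bounded $a$ with $Z(a)\leqslant2e^{-2t\mu}$. We have $\lambda^{a+a'}=(\tilde\lambda-\psi^a)-f'$, and the Cauchy--Schwarz inequality shows that $a+a'$ is the required rule.
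\end{proof}

\begin{lemma}[local pseudo-codewords]\label{lem:local}
For every $\mu'>\mu$ there is a bounded local rule $z>0$ that satisfies \eqref{eq:cone} for every labeling, with $\E[\lambda_oz_o]<\mu'\,\E z_o$.
\end{lemma}

\begin{proof}
Take a tree pseudo-codeword $0\leqslant x\leqslant1$ with $\E[(\lambda_o-\mu')x_o]<0$. Choose $0<\eta<1$ so that this still holds for $x+\eta$. Let $y_v\in[0,1]$ be the conditional expectation of $x_v$ given the labels in $B_r(v)$. Call a check $j$ \emph{bad} if $y_v>\eta+\sum_{u\in\N(j)\setminus v}y_u$ for some $v\in\N(j)$. Let $2\rho(v)$ be the distance from $v$ to the nearest neighbor of a bad check. We repair $y$ as in the canonical completion of~\cite{VK05}:
\[z_v=\max\big\{y_v+\eta,\ 2(d'_R)^{-\rho(v)}\big\}.\]
At a bad check, all values of $z$ equal $2$. At any other check, both vectors in the maximum satisfy \eqref{eq:cone}, and hence so does $z$. The second term matters only when $\rho(v)$ is below a bound that depends on $\eta$, so $z$ is local. As $r\to\infty$, the probability that a given check is bad tends to $0$. Thus $z_o\to x_o+\eta$ in probability, and bounded convergence completes the proof.
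\end{proof}

\begin{corollary}\label{cor:minmax}
With $z$ ranging over the local rules of Lemma~\ref{lem:local}, and $a$ over flow rules,
\[\inf_z\frac{\E[\lambda_oz_o]}{\E z_o}\;=\;\mu\;=\;\sup_{a,\ t>0}\frac{-\log\E e^{-t\lambda^a_o}-C}{t}.\]
\end{corollary}

\begin{proof}
The first equality is Lemma~\ref{lem:local}. For $x$ as in \eqref{eq:margin}, combining \eqref{eq:weaktree}, \eqref{eq:DV} and Corollary~\ref{cor:entropy} gives
\[-t\,\E[\lambda_ox_o]\leqslant-t\,\E[\lambda^a_ox_o]\leqslant C+\log\E e^{-t\lambda^a_o}.\]
So the supremum is at most $\mu$. Lemma~\ref{lem:flow} with $t\to\infty$ gives equality.
\end{proof}

\section{Proving Error Bounds Using Entropy}\label{sec:bounds}

\subsection{Graphs with Large Girth}

\begin{theorem}[a flow rule is sufficient for LP decoding]\label{thm:criterion}
Let $a$ be a flow rule whose residual cost has radius $r$, and let $t>0$. Suppose that $\Delta\triangleq-\log\E e^{-t\lambda^a_o}>C$. Then, for $r\leqslant T<g/4$,
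\[\Prob\{\text{LP decoding fails}\}\leqslant n\cdot\exp\big(-(\Delta-C)(d'_L)^{T-r}\big).\]
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the failure event, and assume $\Prob(\mathcal E)>0$. List the finitely many extreme rays of $\K(G)$. Normalize each by $\sum_ix_i=1$, and fix pair weights \eqref{eq:pairs} for it. On $\mathcal E$, let $x=x(\lambda)$ be the first ray with $\langle\lambda,x\rangle\leqslant0$.

We construct a reversible family. Draw $\lambda$ conditioned on $\mathcal E$. Then draw a path $(i,j,k)$ in $G$ with probability $P^j_{ik}/d_L$. Finally, draw a uniformly random covering map $\varphi:\T\to G$ that sends the path from $v$ to $v'$ onto $(i,j,k)$. Let $\nu_{v,v'}$ be the law of $\lambda\circ\varphi$. Property (i) is immediate, and (ii) holds because $P^j$ is symmetric. Averaging over $v'$ gives the experiment in which $i$ is drawn with probability $x_i$, and $\varphi$ is a uniformly random covering map with $\varphi(v)=i$. This proves (iii) and describes $\nu_v$.

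Since $4T<g$, the map $\varphi$ is injective on $B_T(v)$. Since $x_i\leqslant1$ for each of the $n$ nodes, the density of $\nu_v$ on $B_T(v)$ is at most $n/\Prob(\mathcal E)$. Hence
\[K_T\leqslant\log\big(n/\Prob(\mathcal E)\big).\]
By \eqref{eq:weak}, $\E_{\nu_v}\lambda^a_v=\E[\langle\lambda^a,x\rangle\mid\mathcal E]\leqslant0$. Applying \eqref{eq:DV} to $-t\lambda^a_v$ gives $K_r\geqslant\Delta$. Lemma~\ref{lem:growth} now gives $K_T\geqslant(\Delta-C)(d'_L)^{T-r}$. Comparing the two bounds on $K_T$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, parts 1 and 2]
If $\mu>0$, then Lemma~\ref{lem:flow} with a large $t$ gives a flow rule with $\Delta\geqslant C+1$. Apply Theorem~\ref{thm:criterion} with $T=\lceil g/4\rceil-1$. This gives the bound with $c=(d'_L)^{-r-1}$. For $T<r$ that bound exceeds $1$, so it holds trivially.

If $\mu<0$, then Lemma~\ref{lem:local} gives a local rule $z$ with $\E[\lambda_oz_o]<0$. Evaluated on $G$, it is a nonzero point of $\K(G)$. For large enough $g$, every term $\lambda_iz_i$ has the law of $\lambda_oz_o$, and depends on a ball that meets boundedly many of the other balls. Truncation and Chebyshev's inequality show that $\frac1n\langle\lambda,z\rangle\to\E[\lambda_oz_o]<0$ in probability, uniformly in $G$.
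\end{proof}

Suppose in addition that $\lambda_o$ has exponential moments, as on the AWGN channel. Color the variable nodes with a bounded number $\chi$ of colors, so that nodes of one color have disjoint balls. H\"older's inequality gives, for small $s>0$,
\begin{equation}\label{eq:expconv}
\Prob\{\langle\lambda,z\rangle\geqslant0\}\leqslant\E e^{s\langle\lambda,z\rangle}\leqslant\big(\E e^{s\chi\lambda_oz_o}\big)^{n/\chi}\leqslant e^{-cn}.
\end{equation}

\subsection{Random Graphs}

A random graph may contain short cycles, so we replace girth by expansion. The next lemma says that pseudo-codewords of expanders are spread out. Bazzi and Audah~\cite{BA14} derived a related property from expansion above $\frac23d_L$.

\begin{lemma}\label{lem:expander}
Suppose that $|\N(S)|\geqslant(\frac{d_L}2+\frac14)|S|$ for every set $S$ of at most $\alpha n$ variable nodes. Then every $x\in\K(G)$ with $\sum_ix_i=n$ satisfies
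\[\frac1n\sum_ix_i\log x_i\leqslant C'\triangleq\log\frac1\alpha+1+2d_Ld'_R.\]
\end{lemma}

\begin{proof}
For $\tau\geqslant1/\alpha$, let $S_\tau=\{i:x_i>\tau\}$, so that $|S_\tau|\leqslant\alpha n$. Put $\Gamma(\tau)=\sum_i(x_i-\tau)^+$ and $y_j=\max_{i\in\N(j)}(x_i-\tau)^+$. By expansion,
\[\sum_jy_j=\int_\tau^\infty|\N(S_u)|\,du\geqslant\Big(\frac{d_L}2+\frac14\Big)\Gamma(\tau).\]
By \eqref{eq:cone}, $2y_j\leqslant\sum_{i\in\N(j)}(x_i-\tau)^++d'_R\tau\,\mathbf 1\{y_j>0\}$. Summing over $j$ and comparing, we get $\Gamma(\tau)\leqslant2d_Ld'_R\,\tau|S_\tau|$. Divide by $\tau$ and integrate:
\[\sum_ix_i\log(\alpha x_i)-n\leqslant\int_{1/\alpha}^\infty\frac{\Gamma(\tau)}\tau\,d\tau\leqslant2d_Ld'_R\,n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, part 3]
The configuration model is simple with probability bounded away from zero, and its number of cycles of any fixed length is bounded in probability~\cite{Wor99}. So, for a fixed local rule, the number of nodes whose ball is not a tree is bounded in probability. These nodes do not affect the limit of $\frac1n\langle\lambda,z\rangle$, which settles the case $\mu<0$.

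Next we verify expansion. Expose the edges of a set of $s\leqslant\alpha n$ variable nodes one at a time. Each edge hits a previously hit check with probability at most $2d_Rs/n$. Expansion fails only if this happens more than $(\frac{d_L}2-\frac14)s\geqslant\frac54s$ times. The expected number of non-expanding sets of size $s$ is thus at most
\[\binom ns2^{d_Ls}\Big(\frac{2d_Rs}n\Big)^{5s/4}\leqslant\big(A\,(s/n)^{1/4}\big)^s,\]
where $A$ depends only on the degrees. For a small constant $\alpha$, the sum over $1\leqslant s\leqslant\alpha n$ tends to $0$.

Let $\mu>0$, fix $t$, and take $a$ from Lemma~\ref{lem:flow}. Suppose that $G$ expands and decoding fails. Then \eqref{eq:weak}, Lemma~\ref{lem:expander}, and \eqref{eq:DV} for the uniform measure on the variable nodes give
\[\frac1n\sum_ie^{-t\lambda^a_i}\geqslant e^{-C'}.\]
The nodes whose ball is not a tree contribute $o(1)$ in probability to the left side. The contribution of the other nodes has mean at most $2e^{-t\mu}$. By Markov's inequality, the failure probability is at most $4e^{C'-t\mu}+o(1)$. Since $t$ is arbitrary, it tends to $0$.
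\end{proof}

\subsection{Analysis for BI-AWGN Channel}\label{sec:awgn}

After scaling, $\lambda_v=1-\sigma\xi_v$ with i.i.d.\ standard Gaussians $\xi_v$. Therefore
\[\mu=1-\sigma\kappa.\]
The rule $x_v=1+(d_R-2)\mathbf 1\{\xi_v>0\}$ shows that $\kappa>0$. Parts 1--3 of Theorem~\ref{thm:main1} now follow from Theorem~\ref{thm:main2} and \eqref{eq:expconv}.

\subsubsection{The Ceiling of Local-Optimality}

We restate the process of~\cite{ADS09,HE11}. A \emph{skinny tree} is a rooted subtree in which every variable node above the last level keeps all its children, and every check node keeps exactly one child. For $w=(w_0,\ldots,w_{T-1})\geqslant0$ and an edge $(j,v)$, define
\begin{equation}\label{eq:rec}
V_w(j,v)=w_0\xi_v+\frac1{d'_L}\sum_{j'\in\N(v)\setminus j}\ \max_{u\in\N(j')\setminus v}V_{(w_1,\ldots,w_{T-1})}(j',u),
\end{equation}
with $V_\emptyset=0$. This is the maximum, over skinny trees growing from $v$ away from $j$, of the sum over $k$ of $w_k$ times the average of $\xi$ on level $k$. It is subadditive in $w$. It is Lipschitz in $\xi$ with constant $L_w=(\sum_kw_k^2(d'_L)^{-k})^{1/2}$.

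Normalize $\sum_kw_k=1$. The probability that local-optimality is violated at a given root is
\[\Pi(T,w)=\Prob\Big\{\sum_{j\in\N(o)}\ \max_{u\in\N(j)\setminus o}V_w(j,u)\geqslant\frac{d_L}\sigma\Big\}.\]
This is the quantity $\Pi_{\lambda,d_L,d_R}(T,\omega)$ of~\cite{HE11}, with $w_k$ proportional to $(d'_L)^k\omega_{T-1-k}$. Their error bounds have the form $n\cdot\Pi$, so we define
\[\sigma_\LO\triangleq\sup\big\{\sigma:\inf_{T,w}\Pi(T,w)=0\big\}.\]
Let $R_T\triangleq V_{(1,\ldots,1)}$, with $T$ ones, and let $\kappa_\LO\triangleq\limsup_T\E R_T/T$.

\begin{lemma}\label{lem:ceiling}
$\sigma_\LO\leqslant1/\kappa_\LO$.
\end{lemma}

\begin{proof}
Fix $w$ with $\sum_kw_k=1$. Let $w^{(l)}$ be $w$ preceded by $l$ zeros, so that $L_{w^{(l)}}=L_w(d'_L)^{-l/2}$. By \eqref{eq:rec}, $\E V_{w^{(l+1)}}$ is the expected maximum of $d'_R$ copies of $V_{w^{(l)}}$. Gaussian concentration gives, for all $l$,
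\[\E V_{w^{(l)}}\leqslant\E V_w+AL_w,\qquad A\triangleq\frac{\sqrt{2\log d'_R}}{1-(d'_L)^{-1/2}}.\]
The case $w=(1)$ and the symmetry $\xi\mapsto-\xi$ show that changing one weight by at most $1$ changes $\E V$ by at most $A$. The vector $\sum_{l<N}w^{(l)}$ differs from $N$ ones in at most $2T$ coordinates, each by at most $1$. By subadditivity, $\E R_N\leqslant N(\E V_w+AL_w)+2TA$. Hence
\[\kappa_\LO\leqslant\E V_w+AL_w.\]

Suppose that $\eta=\kappa_\LO-1/\sigma>0$. If $(A+2)L_w\leqslant\eta$, then Chebyshev's inequality gives $\Prob\{V_w\geqslant1/\sigma\}\geqslant\frac34$. Otherwise, the value of one fixed skinny tree is a centered Gaussian with standard deviation $L_w>\eta/(A+2)$. In both cases $\Prob\{V_w\geqslant1/\sigma\}$ is bounded below by a positive constant that does not depend on $T$ or $w$. Since $\Pi(T,w)\geqslant\Prob\{V_w\geqslant1/\sigma\}^{d_L}$, the lemma follows.
\end{proof}

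\subsubsection{Improved Bounds Beyond Local-Optimality}

\begin{lemma}\label{lem:strict}
$\kappa<\kappa_\LO$.
\end{lemma}

\begin{proof}
Take a maximizing sequence in \eqref{eq:kappa}. By Corollary~\ref{cor:entropy} and \eqref{eq:DV}, both $x_o$ and $\xi_ox_o$ are uniformly integrable along it. A weak $L^1$ limit point is a tree pseudo-codeword $x$ with
\[\E x_o=1,\qquad\E[\xi_ox_o]=\kappa,\qquad\E[x_o\log x_o]\leqslant C.\]
Fix a check $j$, and let $x^{(3)}$ be the third largest value of $x$ on $\N(j)$.

We claim that $\Prob\{x^{(3)}>0\}>0$. Otherwise, $z=\mathbf 1\{x>0\}$ has zero or two ones at every check, and $0<\E z_o\leqslant2/d_R<1$. Let $\xi'$ be an independent copy of $\xi$, and let $\xi^\theta=\xi\cos\theta+\xi'\sin\theta$. Then $z(\xi)\oplus z(\xi^\theta)$ satisfies all parity checks, so it is a tree pseudo-codeword for the labels $(\xi_v,\xi'_v)$. By Corollary~\ref{cor:entropy}, its mean $q(\theta)$ is either $0$ or at least $e^{-C}$. But $q(0)=0$ and $q(\pi/2)>0$. Moreover $q$ is continuous, since $z_o$ is an $L^1$ limit of bounded continuous functions of finitely many labels. This contradiction proves the claim.

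For $v\in\N(j)$, put $a_T=\E[x_vR_T(j,v)]$. By \eqref{eq:rec} and symmetry,
\[a_{T+1}=\kappa+\E\Big[x_v\max_{u\in\N(j)\setminus v}R_T(j,u)\Big].\]
Order the neighbors of $j$ so that their values of $R_T(j,\cdot)$ are $r_1\geqslant r_2\geqslant\cdots$, and let $x_1,x_2,\ldots$ be their values of $x$. By \eqref{eq:cone},
\[\sum_kx_k\Big(\max_{l\neq k}r_l-r_k\Big)=(r_1-r_2)\Big(\sum_{k\geqslant2}x_k-x_1\Big)+\sum_{k\geqslant3}x_k(r_2-r_k)\geqslant(r_2-r_3)\,x^{(3)}.\]
Taking expectations,
\[a_{T+1}-a_T\geqslant\kappa+\frac1{d_R}\E\big[(r_2-r_3)\,x^{(3)}\big].\]
The variables $R_T(j,u)$ are independent, and each has an independent standard Gaussian summand. Hence $\Prob\{r_2-r_3<\varepsilon\}\leqslant d_R^2\varepsilon$ for all $T$. Together with the claim, this gives $a_{T+1}-a_T\geqslant\kappa+\eta$ for some $\eta>0$ that does not depend on $T$.

Finally, $R_T$ is $\sqrt2$-Lipschitz, so \eqref{eq:DV} gives $a_T\leqslant\E R_T+C+1$. Therefore $\kappa_\LO\geqslant\kappa+\eta$.
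\end{proof}

\begin{lemma}\label{lem:num}
For $(d_L,d_R)=(3,6)$, $\kappa_\LO<4/3$.
\end{lemma}

Lemma~\ref{lem:num} is proved in Appendix~\ref{app:num}. Part 4 of Theorem~\ref{thm:main1} follows from Lemmas~\ref{lem:ceiling} and~\ref{lem:strict}. Part 5 follows from Lemmas~\ref{lem:strict} and~\ref{lem:num}.

\subsection{Analysis for the Binary Symmetric Channel}

\begin{corollary}\label{cor:bsc}
On the BSC with crossover probability $p$, there is a number $p_\LP$ such that $\mu>0$ for $p<p_\LP$ and $\mu<0$ for $p>p_\LP$. Moreover,
\[\frac1{d_R}\bigg(1-e\sqrt{\frac{2\log d'_R}{d_L-2}}\bigg)\leqslant p_\LP\leqslant\frac1{d_R}.\]
\end{corollary}

\begin{proof}
Scale $\lambda$ to $\pm1$. We use a coupling like that of~\cite{BGU14}. For $p'>p$, obtain $\lambda'$ from $\lambda$ by changing each $+1$ to $-1$ with probability $s=(p'-p)/(1-p)$. If $x$ is a tree pseudo-codeword for $\lambda$, then $\E[x\mid\lambda']$ is one for $\lambda'$. Since $\E[\lambda'_o\mid\lambda]=(1-s)\lambda_o-s$, we get $\mu(p')\leqslant(1-s)\mu(p)-s$. So $\mu(p)\leqslant0$ implies $\mu(p')<0$, and $p_\LP$ exists.

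The upper bound is from~\cite{VK06}: give the value $d'_R$ to the flipped bits and $1$ to the others.

For the lower bound, let $p<1/d_R$, $\pi=(1-p)^{d'_R}$ and $\pi'=d'_Rp(1-p)^{d'_R-1}$. Set $a(j,v)=A\triangleq2/(d_L(\pi+\pi'))$ if $v$ is the only flipped neighbor of $j$, and $a(j,v)=0$ otherwise. A flipped bit has residual cost $-1+A\cdot\mathrm{Bin}(d_L,\pi)$, and a correct bit has residual cost $1-A\cdot\mathrm{Bin}(d_L,\pi')$. Both have mean $(\pi-\pi')/(\pi+\pi')$. Hoeffding's lemma gives
\[\min_{t>0}\E e^{-t\lambda^a_o}\leqslant e^{-d_L(\pi-\pi')^2/2},\qquad\pi-\pi'=(1-p)^{d_R-2}(1-d_Rp)\geqslant\frac{1-d_Rp}e.\]
By Corollary~\ref{cor:minmax}, $\mu>0$ whenever $d_L(1-d_Rp)^2>2e^2C$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We showed that the sign of the margin decides LP decoding, both on regular graphs of large girth and on random regular graphs. Local pseudo-codewords prove failure, flow rules prove success, and Corollary~\ref{cor:minmax} shows that there is no gap between them. Each bound on either side is an expectation over finitely many channel outputs.

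Some growth of the girth is needed in Theorem~\ref{thm:main1}(1), since decoding fails with high probability on many disjoint copies of a fixed graph. Girth $(4+\varepsilon)\log_{d_L-1}\log n$ is enough for the error bound to tend to zero.

\paragraph{Future directions:}
The formula for $\sigma_\LP$ is variational, and we have not evaluated it. For $(3,6)$-regular codes, the bound $0.75$ comes from an estimate of $\kappa_\LO$, and the further gain in Lemma~\ref{lem:strict} is not quantified. In particular, we do not decide whether $\sigma_\LP$ reaches the min-sum threshold, about $0.82$, which is the comparison raised in~\cite{HE11}. A computer search over flow rules is a natural way to approach this question. The critical case $\mu=0$ and irregular graphs are also left open.

\appendix
\section{Bounding the Evolution of Probability Densities over Trees}\label{app:num}

We prove Lemma~\ref{lem:num} by showing that a normalized form of the recursion \eqref{eq:rec} stays close to a Gaussian at every depth. Let $\phi$ and $\Phi$ denote the standard Gaussian p.d.f.\ and c.d.f., and let $\He_k$ denote the monic Hermite polynomials orthogonal with respect to $\phi$.

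\subsection{A Normalized Recursion}

Let $S_1$ be a standard Gaussian. Given $S_l$, let $X_l$ be the maximum of five independent copies of $S_l$, with mean $m_l$ and variance $v_l$. Put
\[S_{l+1}=\tfrac12(X'_l+X''_l)-m_l+\sqrt{1-v_l/2}\;\xi,\]
where $X'_l,X''_l$ are copies of $X_l$, $\xi$ is a standard Gaussian, and the three are independent. Every $S_l$ has mean $0$ and variance $1$, and is a Lipschitz function of finitely many Gaussians. We prove that, for all $l$,
\begin{equation}\label{eq:goal}
m_l\leqslant1.1681,\qquad v_l\leqslant0.4643.
\end{equation}

This suffices. Let $\rho=(1-0.4643/2)^{-1/2}$, so that $\rho\sqrt{1-v_l/2}\geqslant1$. Sums and maxima of independent variables preserve the increasing convex order, and centered Gaussians increase in this order with their variance. By induction, $R_l$ is dominated in this order by $\rho(S_l+m_1+\cdots+m_{l-1})$. Hence $\kappa_\LO\leqslant1.1681\rho<1.3331$.

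\subsection{Norms and Numerical Constants}

For a power series $f=\sum_kf_kt^k/k!$, define
\[|f|_\theta^2=\sum_{k\geqslant0}\frac{\theta^kf_k^2}{k!},\qquad\|f\|_\theta^2=\sum_{k\geqslant1}\frac{\theta^kf_k^2}{k\cdot k!},\]
and write $f_{\geqslant4}$ for the terms of degree at least $4$. If $1/\theta=1/\theta_1+1/\theta_2$, then Cauchy--Schwarz gives
\[(fh)_n^2\leqslant\theta^{-n}\sum_k\binom nk\theta_1^k\theta_2^{n-k}f_k^2h_{n-k}^2.\]
Therefore
\begin{equation}\label{eq:prod}
|fh|_\theta\leqslant|f|_{\theta_1}|h|_{\theta_2},\qquad\text{and}\qquad\|fh\|_\theta\leqslant\|f\|_{\theta_1}|h|_{\theta_2}\ \text{ if }f_0=0.
\end{equation}
Mehler's formula states that, for $\theta|b|<1$,
\begin{equation}\label{eq:mehler}
\big|e^{at+bt^2/2}\big|_\theta^2=(1-\theta^2b^2)^{-1/2}\exp\Big(\frac{\theta a^2}{1-\theta b}\Big).
\end{equation}

Let $M$ be the maximum of five independent standard Gaussians, with density $5\Phi^4\phi$. Its mean, variance and third central moment are
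\[m=1.16296\ldots,\qquad s^2=0.44753\ldots,\qquad0.09058\ldots.\]
Define polynomials $H_n$ by $\sum_nH_n(x)t^n/n!=e^{t(x-m)-s^2t^2/2}$. Thus $H_0=1$, $H_1=x-m$ and $H_2=(x-m)^2-s^2$. Table~\ref{tab} lists data on the functions $G_n=5\Phi^4H_n$ in $L^2(\phi)$. The inner products and norms are moments of the maxima of five and of nine Gaussians, respectively.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cccc|ccc|}
\hline
$n$&$\langle G_n,G_n\rangle$&$\langle G_n,\He_0\rangle$&$\langle G_n,\He_1\rangle$&$\langle G_n,\He_2\rangle$&$p_n$&$q_n$&$r_n$\\\hline
0&2.7778&1&1.1630&0.8000&0.1334&0.325&0.40\\
1&1.2807&0&0.4475&1.1315&0.1886&0.664&0.59\\
2&1.5337&0&0.0906&0.6515&0.1086&1.147&1.03\\\hline
\end{tabular}
\caption{Here $p_n$ bounds $\langle G_n,\He_2\rangle/6$, $q_n$ bounds the norm of the part of $G_n$ orthogonal to $\He_0,\He_1,\He_2$, and $r_n$ bounds $\sup\phi|H_n|$.}\label{tab}
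\end{table}

We also need the function $\Psi\geqslant0$ given by $\Psi^2=0.6\sum_{n\geqslant3}0.6^nH_n^2/n!$. By \eqref{eq:mehler},
\[\Psi(x)^2=0.6\bigg[\frac{\exp\big(0.6(x-m)^2/(1+0.6s^2)\big)}{\sqrt{1-0.36s^4}}-1-0.6H_1(x)^2-0.18H_2(x)^2\bigg].\]
Dropping the negative terms and completing a square gives $\sup\phi\Psi\leqslant0.58$. Numerical integration gives
\[J_1\triangleq\int\Big|\Phi(x)^5-\Phi\Big(\frac{x-m}s\Big)\Big|\Psi(x)\,dx\approx0.0054,\qquad J_2\triangleq\Big(\int25\,\Phi^8\phi\,\Psi^2\,dx\Big)^{1/2}\approx0.375.\]
We use only $J_1<0.0058$ and $J_2<0.38$. These constants are the entire numerical input to the proof.

\subsection{The Induction}

Let $c_k=\E\,\He_k(S_l)$, so that $c_1=c_2=0$. The induction hypothesis is
\begin{equation}\label{eq:hyp}
|c_3|\leqslant0.029,\qquad\sum_{k\geqslant4}\frac{c_k^2}{k\cdot k!}\leqslant0.0038^2.
\end{equation}
It holds for $l=1$, where these coefficients vanish. Assume it for $S_l$. Let $F$ be the c.d.f.\ of $S_l$, and let $\delta=F-\Phi$. Integration by parts gives $\int\delta\,\He_{k-1}\,dx=-c_k/k$. Since $\delta$ has Gaussian tails, it is determined by these moments. Hence
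\[\frac\delta\phi=-\sum_{k\geqslant3}\frac{c_k}{k!}\He_{k-1}\quad\text{in }L^2(\phi),\qquad\int\frac{\delta^2}\phi\,dx=\sum_{k\geqslant3}\frac{c_k^2}{k\cdot k!}\leqslant\varepsilon\triangleq6.2\cdot10^{-5}.\]
The c.d.f.\ of $X_l$ is $F^5$, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
0\leqslant F^5-\Phi^5-5\Phi^4\delta\leqslant10\delta^2.
\end{equation}

\paragraph{The first three coefficients.}
Let $A(t)=\E e^{t(X_l-m)-s^2t^2/2}$, so that $A_k=\E H_k(X_l)$. Integrating by parts,
\[A_{n+1}-\E H_{n+1}(M)=-(n+1)\int H_n\,(F^5-\Phi^5)\,dx.\]
For $n\leqslant2$, by \eqref{eq:hyp} and \eqref{eq:taylor}, this is at most $(n+1)(0.029p_n+0.0038q_n+10\varepsilon r_n)$ in absolute value. Thus
\[|A_1|\leqslant0.0054,\qquad|A_2|\leqslant0.01672,\qquad|A_3|\leqslant0.1151.\]
The lower bound in \eqref{eq:taylor} also gives $A_1\leqslant0.029p_0+0.0038q_0\leqslant0.00511$. Put $\alpha=m_l-m=A_1$ and $\beta=v_l-s^2=A_2-\alpha^2$. Then \eqref{eq:goal} holds for $l$, and $|\alpha|\leqslant0.0054$, $|\beta|\leqslant0.0168$.

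Let $U=e^{\alpha t+\beta t^2/2}$ and $B=A-U$. Then $B_0=B_1=B_2=0$, and
\[|B_3|\leqslant|A_3|+|\alpha^3+3\alpha\beta|\leqslant0.116.\]
By \eqref{eq:mehler},
\[|U-1|_{30}\leqslant0.41,\qquad|U^{-1}-1|_{3/7}\leqslant0.0063,\qquad|U^{-2}|_3\leqslant1.01.\]

\paragraph{The remaining coefficients.}
For $k\geqslant1$,
\[A_k=-k\int H_{k-1}(x)\Big(F(x)^5-\Phi\Big(\frac{x-m}s\Big)\Big)dx.\]
The series with coefficients $kH_{k-1}(x)$, $k\geqslant4$, has $\|\cdot\|_{0.6}$-norm $\Psi(x)$. By Minkowski's inequality, \eqref{eq:taylor} and Cauchy--Schwarz,
\[\|A_{\geqslant4}\|_{0.6}\leqslant J_1+J_2\sqrt\varepsilon+10\cdot0.58\,\varepsilon\leqslant0.0092.\]
Also $\|U_{\geqslant4}\|_{0.6}\leqslant\frac12(0.6/30)^2|U-1|_{30}\leqslant0.0001$. Therefore
\[\|B_{\geqslant4}\|_{0.6}\leqslant0.0093,\qquad\|B\|_{0.6}\leqslant0.0158,\qquad|B|_{1/2}\leqslant1.42\,\|B\|_{0.6},\]
where the last bound uses $\max_kk(5/6)^k<1.42^2$.

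\paragraph{Closing the induction.}
By the definition of $S_{l+1}$, its Hermite coefficients have the generating function $\E e^{tS_{l+1}-t^2/2}=W(t/2)$, where
\[W=(A/U)^2=1+2B+2B(U^{-1}-1)+B^2U^{-2}.\]
The last two terms contain only powers of degree at least $4$. So the new $c_3$ equals $B_3/4$, which is at most $0.029$ in absolute value. The new sum in \eqref{eq:hyp} equals $\|W_{\geqslant4}\|_{1/4}^2$. Apply \eqref{eq:prod} with $4=\frac53+\frac73$ and with $4=\frac53+2+\frac13$:
\[\|W_{\geqslant4}\|_{1/4}\leqslant2\Big(\frac5{12}\Big)^2(0.0093)+2(0.0158)(0.0063)+(1.42)(1.01)(0.0158)^2<0.0038.\]
Thus \eqref{eq:hyp} holds for $S_{l+1}$. This proves \eqref{eq:goal} for all $l$, and with it Lemma~\ref{lem:num}.\qed

\end{document}
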